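\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RN}{\mathbb{R}^2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title[Mixed type solutions with prescribed decay]{Mixed type solutions with prescribed decay in the Chern-Simons gauge theory of rank two in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mixed type solutions of the self-dual $SU(3)$, $SO(5)$ and $G_2$ Chern-Simons systems in the plane. Let $N$ be the weighted number of vortices. For arbitrary vortex points, and for every $\beta>N+2$ outside an explicit set of at most $N$ numbers, we find a solution with $u_1\to-\ln2$ and $u_2=-2\beta\ln|x|+O(1)$ at infinity. Such solutions were known when all vortex points coincide, and for some $\beta$ close to $N+2$ under a non-degeneracy assumption. The main new ingredient is a uniform $L^1$ bound for the sign-changing nonlinear terms, which requires no symmetry. It allows us to determine where compactness can fail and to compute the Leray-Schauder degree.
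\end{abstract}

\maketitle

\section{Introduction}

Kao and Lee \cite{KL} and Dunne \cite{D} introduced relativistic self-dual Chern-Simons models with a non-Abelian gauge group. Suppose that the gauge algebra has Cartan matrix $\left(\begin{smallmatrix}2&-b\\-a&2\end{smallmatrix}\right)$. After a normalization of the coupling constants, Dunne's algebraic Ansatz turns the self-dual equations into the system
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\Delta u_1+2F_1-aF_2=4\pi\sum_{j=1}^{N_1}\delta_{p_j}\\
&\Delta u_2+2F_2-bF_1=4\pi\sum_{j=1}^{N_2}\delta_{q_j}
\end{aligned}\right.\qquad\mbox{in }\RN,
\end{equation}
where
\[
F_1=e^{u_1}(1-2e^{u_1}+ae^{u_2}),\qquad F_2=e^{u_2}(1-2e^{u_2}+be^{u_1}).
\]
A derivation can be found in \cite{Y}. The vortex points $p_j,q_j$ may be repeated. The groups $SU(3)$, $SO(5)$ and $G_2$ correspond to positive integers $a,b$ with $ab=1,2,3$. We allow all real $a,b>0$ with $ab<4$.

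Three kinds of behavior at infinity are usually considered. A solution is
\begin{enumerate}
\item[(i)] topological if both components have finite limits,
\item[(ii)] non-topological if both components tend to $-\infty$,
\item[(iii)] of mixed type if one tends to $-\ln2$ and the other to $-\infty$.
\end{enumerate}
The two possibilities in (iii) differ only by a relabeling. For $\beta>1$, we call a solution a \emph{$\beta$-solution} if
\begin{equation}\label{eq:bc}
u_1(x)\to-\ln2\quad\mbox{and}\quad u_2(x)=-2\beta\ln|x|+O(1)\quad\mbox{as }|x|\to\infty.
\end{equation}
Prescribing $\beta$ amounts to prescribing the fluxes $\int F_1$ and $\int F_2$. We put
\[
N=\frac{bN_1}{2}+N_2,\qquad \beta_k=\frac{k+1}{k-1}\,N\quad(k=2,3,\dots).
\]

The Abelian counterpart of \eqref{eq:main} is
\begin{equation}\label{eq:CSH}
\Delta U+e^U(1-e^U)=4\pi\sum_{j=1}^{N_1}\delta_{p_j}\quad\mbox{in }\RN,
\end{equation}
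whose topological solutions are those tending to $0$ at infinity. Choe, Kim and Lin \cite{CKL1} used degree theory to find non-topological solutions of \eqref{eq:CSH} for arbitrary $p_j$ and every decay rate $\beta>N_1+2$, except for the values $\frac{k+1}{k-1}N_1$, $2\le k\le N_1$. G.~Huang and Lin \cite{GHL} extended this to a skew-symmetric system.

Less is known about \eqref{eq:main}. Yang \cite{Y} found topological solutions for all configurations. When all vortex points coincide, Choe, Kim and Lin \cite{CKL2,CKL3} obtained a radial $\beta$-solution for each $\beta>N+2$. For distinct vortex points, the only existence theorem for mixed type solutions that we know is due to Choe, Kim, Lee and Lin \cite{CKLL}. They assume that \eqref{eq:CSH} has a non-degenerate topological solution, and that either $N\ge3/2$ or all vortex points coincide. They then construct a partially blowing up family of $\beta_\e$-solutions with $\beta_\e=N+2+O(\e^2)$ as $\e\to0$. They present this as a first step towards a degree theory for \eqref{eq:main}. Here we develop that degree theory and obtain the following result.

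\begin{theorem}\label{T1}
Let $a,b>0$ with $ab<4$, and let $p_j,q_j\in\RN$ be arbitrary. Then \eqref{eq:main} has a $\beta$-solution for every
\[
\beta>N+2\quad\mbox{with}\quad\beta\notin\{\beta_k\mid 2\le k<N+1\}.
\]
If the two sums of Dirac measures in \eqref{eq:main} are invariant under the rotation by $2\pi/d$, then only the $\beta_k$ with $k$ divisible by $d$ need to be excluded.
\end{theorem}

Theorem \ref{T1} has no non-degeneracy assumption and no restriction on $N_1,N_2$. It gives all $\beta>\max\{N+2,3N\}$, and all $\beta>N+2$ if $N\le1$. The latter includes the case $b=1$, $N_1=2$, $N_2=0$, $p_1=-p_2\ne0$, which was left open in \cite{CKLL}. For a general configuration with $N>1$, we do not decide whether solutions exist at the excluded values.

The degree is $-1$ in the range of Theorem \ref{T1}, and it is $0$ just below $N+2$. As a consequence, partial blow-up at $N+2$ occurs for every configuration. Our description of it is less precise than the one in \cite{CKLL}, but it needs none of the hypotheses made there.

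\begin{theorem}\label{T2}
Let $a,b,p_j,q_j$ be as in Theorem \ref{T1}, and let $N>0$. There are a topological solution $U$ of \eqref{eq:CSH} and a sequence of $\beta^{(n)}$-solutions such that $\beta^{(n)}\to N+2$ and
\[
u_{1,n}+\ln2-U\to0,\qquad u_{2,n}\to-\infty\qquad\mbox{locally uniformly in }\RN.
\]
\end{theorem}

The main obstacle is that $F_1$ and $F_2$ may change sign, so the fluxes do not directly control their $L^1$ norms. For radial solutions of the $SU(3)$ system, integrability was proved by H.-Y.~Huang and Lin \cite{HL}. The lack of $L^1$ bounds without symmetry is pointed out in \cite{CKLL,KLL}. For $\beta$-solutions we prove the following uniform bound.

\begin{theorem}\label{T3}
There is a constant $C=C(a,b)$ such that every $\beta$-solution of \eqref{eq:main} satisfies
\[
\int_{\RN}\big(|F_1|+|F_2|\big)dx\le C(\beta+N_1+N_2).
\]
\end{theorem}

The key observation is that, if each $e^{u_i}$ is divided by its topological value, then at every point the $F_i$ belonging to the smaller quotient is nonnegative. Kato's inequality for $u_2-u_1$ turns this into an integral estimate. The rest of the proof follows the plan of \cite{CKL1,GHL}: we prove compactness by Pohozaev identities, collapse the vortex points, and pass to radial functions. As in \cite{CKLL}, we use $u_2+\frac b2u_1$ as the second unknown.

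Section 2 contains the uniform estimates, including Theorem \ref{T3}. Section 3 describes the possible loss of compactness. In Section 4 we compute the degree and prove Theorems \ref{T1} and \ref{T2}.

\section{Basic Estimates: Uniform Bounds}

The homotopies of Section 4 require a slightly larger class of systems. Fix $N_1,N_2$ and $\kappa>0$. By \emph{data} we mean numbers $a\ge0$ and $b=\kappa a$ with $ab<4$, a weight $\tau\in[0,1]$, points $p_j,q_j$, and a number $\beta>1$. Let
\[
\nu_1=\tau\sum_j\delta_{p_j},\quad\nu_2=\tau\sum_j\delta_{q_j},\quad\nu=\frac b2\nu_1+\nu_2,\quad N=\nu(\RN),\quad M=\beta+N.
\]
We consider
\begin{equation}\label{eq:sys}
\Delta u_1+2F_1-aF_2=4\pi\nu_1,\qquad\Delta u_2+2F_2-bF_1=4\pi\nu_2,
\end{equation}
where $u_i-2\int\ln|x-y|d\nu_i(y)$ is of class $C^2$. A $\beta$-solution is again one that satisfies \eqref{eq:bc}. The data will range over a compact set, and constants $C,c>0$ depend only on that set unless otherwise indicated. We write $B_r=B_r(0)$ and fix $L$ so that all vortex points lie in $B_{L-1}$.

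Put $D=4-ab$ and
\[
X_i=e^{u_i},\qquad v=u_1+\ln2,\qquad w=u_2+\frac b2u_1,\qquad\rho=\frac{D}{8\pi}F_2.
\]
Then \eqref{eq:sys} is equivalent to
\begin{equation}\label{eq:vw}
\Delta v=e^v(e^v-1)+g+4\pi\nu_1,\qquad\Delta w=4\pi(\nu-\rho),
\end{equation}
where $g=aX_2(1-2X_2+(b-2)X_1)$. We remove the singularities by setting $\tilde v=v-\Phi_1$ and $\tilde w=w-\Phi$, where
\[
\Phi_1(x)=\int\ln\frac{|x-y|^2}{1+|x-y|^2}\,d\nu_1(y),\qquad\Phi(x)=2\int\ln|x-y|\,d\nu(y).
\]

\subsection{Pointwise estimates}
Let $T_1=(2+a)/D$ and $T_2=(2+b)/D$. Then $T_i\ge1/2$ and $2T_1-aT_2=2T_2-bT_1=1$.

\begin{lemma}\label{lem:max}
Every $\beta$-solution satisfies $X_1\le T_1$ and $X_2\le T_2$.
\end{lemma}
\begin{proof}
Suppose that $\lambda=\sup\max\{X_1/T_1,X_2/T_2\}>1$. By \eqref{eq:bc} the supremum is attained, say by $X_1/T_1$ at $x_0$; the other case is symmetric. Then $2F_1-aF_2=-\Delta u_1\ge0$ at $x_0$. However, for $X_1=\lambda T_1$, the quantity $2F_1-aF_2$ is a convex function of $X_2\in[0,\lambda T_2]$. Its values at the endpoints are $2X_1(1-2X_1)<0$ and $\lambda(1-\lambda)<0$. This is a contradiction.
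\end{proof}

In particular $|g|+|\rho|\le CX_2$.

\begin{lemma}\label{lem:v}
Let $r\ge2$, and let $(u_1,u_2)$ solve \eqref{eq:sys} with $X_i\le T_i$. If $B_r(x)$ contains no vortex point and $v\ge-A$ there, then
\[
|v(x)|+|\nabla v(x)|\le C_A\Big(e^{-r/C_A}+\sup_{B_r(x)}X_2\Big).
\]
\end{lemma}
\begin{proof}
In $B_r(x)$ we have $\Delta v=c_0(y)v+g$, where $\gamma^2\le c_0\le C$ for some $\gamma=\gamma(A)>0$. By the maximum principle,
\[
|v(y)|\le C_Ae^{-\gamma r/\sqrt2}\sum_{i=1}^2\cosh\gamma(y_i-x_i)+\gamma^{-2}\sup_{B_r(x)}|g|.
\]
The interior gradient estimate in $B_1(x)$ completes the proof.
\end{proof}

For $f\in L^1\cap L^\infty$, let $\|f\|=\|f\|_{L^1}+\|f\|_{L^\infty}$ and
\[
\cN f(x)=\int_{\RN}\ln\frac{|x-y|}{1+|y|}f(y)dy,\qquad\mbox{so that}\quad\Delta\cN f=2\pi f.
\]

\begin{lemma}\label{lem:pot}
{\rm(i)} We have $|\nabla\cN f|\le C\|f\|$ and
\[
\Big|\cN f(x)-\int\ln\frac{1+|x-y|}{1+|y|}f(y)dy\Big|\le C\|f\|.
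\]
{\rm(ii)} If $f_n\to f$ in $L^1$, $\|f_n\|\le C$ and $\e>0$, then for large $n$
\[
\Big|\cN f_n(x)-\ln(1+|x|)\int f\Big|\le\e\ln(1+|x|)+C_\e,
\]
with $C_\e$ independent of $n$ and $x$.

\noindent{\rm(iii)} If $|f|\le A(1+|y|)^{-2-\e}$, then as $|x|\to\infty$, uniformly in such $f$,
\[
\cN f(x)=\ln|x|\int f-\int f\ln(1+|y|)+o(1),\qquad\nabla\cN f(x)=\frac{x}{|x|^2}\int f+o\Big(\frac1{|x|}\Big).
\]
\end{lemma}
\begin{proof}
Part (i) holds because $1/|y|$ and $\ln(1+1/|y|)$ belong to $L^1+L^\infty$. The kernel in (i) is at most $\ln(1+|x|)$ in absolute value, and it equals $\ln(1+|x|)+O(1)$ for bounded $y$. This gives (ii). Part (iii) is the usual estimate, obtained by splitting the plane into $\{|y|<|x|/2\}$, $\{|x-y|<|x|/2\}$ and the rest.
\end{proof}

For a $\beta$-solution, Lemma \ref{lem:v} gives $|v|+|\nabla v|=O(|x|^{-2\beta})$, with a constant that may for now depend on the solution. Hence $F_1,F_2=O(|x|^{-2\beta})$. Liouville's theorem and Lemma \ref{lem:pot} then yield
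\begin{equation}\label{eq:rep}
\begin{aligned}
\tilde w&=\mathrm{const}-2\cN\rho,\\
v&=\mathrm{const}+2\int\ln|x-y|d\nu_1(y)-\frac1{2\pi}\cN(2F_1-aF_2),
\end{aligned}
\end{equation}
together with the flux identities
\begin{equation}\label{eq:flux}
\int\rho=M,\qquad\int(2F_1-aF_2)=4\pi\tau N_1.
\end{equation}

\subsection{Integral estimates}
We use Kato's inequality \cite{K} in the following form. Suppose that $\Delta h=f+4\pi\sigma$, where $f\in L^1\cap L^\infty$ and $\sigma$ is a finite linear combination of Dirac measures. If $\limsup_{|x|\to\infty}h\le0$, then
\begin{equation}\label{eq:kato}
\int_{\{h>0\}}f\le4\pi\sigma^-(\RN).
\end{equation}
Indeed, let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,\e]$ and $\theta=1$ on $[2\e,\infty)$. Testing with $\theta(h)$ gives $\int\theta(h)f-4\pi\sigma^-(\RN)=-\int\theta'(h)|\nabla h|^2\le0$, and we let $\e\to0$.

The next proposition contains Theorem \ref{T3}.

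\begin{proposition}\label{prop:L1}
Every $\beta$-solution of \eqref{eq:sys} satisfies
\[
\int(|F_1|+|F_2|)\le C(\beta+N_1+N_2),
\]
where $C$ depends only on $(a,b)$ and is locally bounded in $(a,b)$.
\end{proposition}
\begin{proof}
Let $\xi_i=X_i/T_i\in[0,1]$ and $\xi=\min\{\xi_1,\xi_2\}$. We have $F_i=X_if_i$, where
\[
f_1=(1-\xi_1)+aT_2(\xi_2-\xi_1),\qquad f_2=(1-\xi_2)+bT_1(\xi_1-\xi_2).
\]
Therefore $|f_i|\le C(1-\xi)$ everywhere, and
\begin{equation}\label{eq:sign}
F_i\ge T_i\,\xi(1-\xi)\quad\mbox{on }\{\xi_i=\xi\}.
\end{equation}
The function $h=\ln(\xi_2/\xi_1)$ tends to $-\infty$ at infinity and satisfies
\[
\Delta h=(2+b)F_1-(2+a)F_2+4\pi(\nu_2-\nu_1).
\]
We apply \eqref{eq:kato} and add $(2+a)\int F_2=8\pi T_1M$ to both sides. This gives
\[
(2+b)\int_{\{\xi_1<\xi_2\}}F_1+(2+a)\int_{\{\xi_1\ge\xi_2\}}F_2\le4\pi N_1+8\pi T_1M.
\]
By \eqref{eq:sign}, it follows that
\begin{equation}\label{eq:xi}
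\int\xi(1-\xi)\le4\pi N_1+8\pi T_1M.
\end{equation}

Next, $F_2$ can be negative only in $\Omega=\{X_2>1/2\}$. On this set $\xi_1\le2T_2\xi$, so $|F_1|\le C\xi(1-\xi)$. On $\Omega$ we also have $f_2\le bX_1\le C\xi$, and thus
\[
F_2^+\le C\min\{\xi,1-\xi\}\le C\xi(1-\xi).
\]
Inequality \eqref{eq:kato} for $h=u_2+\ln2$ reads $\int_\Omega(bF_1-2F_2)\le0$. Consequently
\[
2\int F_2^-=\int_\Omega(2F_2^+-2F_2)\le\int_\Omega(2F_2^+-bF_1)\le C\int\xi(1-\xi).
\]
The same argument with $h=u_1+\ln2$, which tends to $0$ at infinity, bounds $\int F_1^-$. The proposition now follows from \eqref{eq:flux} and \eqref{eq:xi}.
\end{proof}

\begin{proposition}\label{prop:unif}
Every $\beta$-solution satisfies
\begin{equation}\label{eq:unif}
|\tilde v|+|\nabla\tilde v|+|\nabla\tilde w|\le C,\qquad\int\big(X_2+|X_1-\tfrac12|\big)\le C,
\end{equation}
and
\begin{equation}\label{eq:X2}
X_2\le C(1+|x|)^{2N}e^{\tilde w}\ \mbox{ in }\RN,\qquad X_2\ge c(1+|x|)^{2N}e^{\tilde w}\ \mbox{ for }|x|\ge L.
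\end{equation}
\end{proposition}
\begin{proof}
The gradient bounds follow from \eqref{eq:rep}, Lemmas \ref{lem:max} and \ref{lem:pot}, and Proposition \ref{prop:L1}. Hence $X=(X_1,X_2)$ satisfies $|\nabla X|\le C$ for $|x|\ge L$.

As functions of $X$, the terms $F_1$ and $F_2$ vanish simultaneously only on
\[
Z=\{(0,0),\ (\tfrac12,0),\ (0,\tfrac12),\ (T_1,T_2)\}.
\]
These points are at mutual distance at least $1/2$. Let $\Sigma$ be the set of $x$ with $|x|\ge L+1$ and $\mathrm{dist}(X(x),Z)\ge1/8$. For $x\in\Sigma$ we have $\int_{B_1(x)}(|F_1|+|F_2|)\ge c$. By Proposition \ref{prop:L1}, $\Sigma$ is covered by at most $C$ closed discs of radius $2$.

We add $\overline B_{L+1}$ to these discs. Whenever two discs meet, we replace them by one disc which contains both and whose radius is at most the sum of their radii. We end with disjoint closed discs of total radius at most $C$. Their complement $\Omega$ is connected and contains a neighborhood of infinity. Therefore $|X-(\frac12,0)|<1/8$ in $\Omega$.

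Every point is within distance $C$ of $\Omega$, so $|\tilde v|\le C$ in $\RN$. In $\Omega$ we have $X_2\le2F_2$ and $|X_1-\frac12|\le C(|F_1|+X_2)$, while $\RN\setminus\Omega$ has area at most $C$. This proves \eqref{eq:unif}. Finally, \eqref{eq:X2} follows from
\begin{equation}\label{eq:X2formula}
X_2=2^{b/2}e^{\tilde w-b\tilde v/2}\prod_j|x-q_j|^{2\tau}\prod_j(1+|x-p_j|^2)^{b\tau/2}.\qedhere
\end{equation}
\end{proof}

From now on, Lemma \ref{lem:v} applies with a uniform constant to all discs outside $B_L$.

\subsection{Pohozaev identities}
Let
\[
V=F_2+X_2^2-\kappa(X_1-\tfrac12)^2,\qquad E=\frac{D}{4\pi}\big(X_2^2-\kappa(X_1-\tfrac12)^2\big).
\]
Since $b=\kappa a$, we have, away from the vortex points,
\[
\nabla V=\kappa F_1\nabla u_1+F_2\nabla u_2=-\frac2D\Delta w\nabla w-\frac\kappa2\Delta v\nabla v.
\]
Hence the tensor
\[
\frac1D\big(2\nabla w\otimes\nabla w-|\nabla w|^2I\big)+\frac\kappa4\big(2\nabla v\otimes\nabla v-|\nabla v|^2I\big)+VI
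\]
is divergence free there, and its trace is $2V$. Denoting normal and tangential derivatives by $\partial_r$ and $\partial_s$, we define
\[
P(x_0,r)=\frac r{8\pi}\int_{\partial B_r(x_0)}\Big[(\partial_rw)^2-(\partial_sw)^2+\frac{\kappa D}4\big((\partial_rv)^2-(\partial_sv)^2\big)+DV\Big]ds.
\]
Testing the tensor with $x-x_0$, we obtain
\begin{align}
P(x_0,r)&=\int_{B_r(x_0)}(2\rho+E)&&\mbox{if $\overline B_r(x_0)$ has no vortex point},\label{eq:P1}\\
P(0,r')-P(0,r)&=\int_{B_{r'}\setminus B_r}(2\rho+E)&&\mbox{if }L\le r<r'.\label{eq:P2}
\end{align}
For a $\beta$-solution, Lemmas \ref{lem:v} and \ref{lem:pot}(iii) give
\begin{equation}\label{eq:Pinf}
P(0,\infty):=\lim_{r\to\infty}P(0,r)=\beta^2.
\end{equation}
We also record a consequence of the Fourier expansion of harmonic functions. If $h-2\gamma\ln|x-x_0|$ is bounded and harmonic in a neighborhood of either $\{|x-x_0|\le r\}$ or $\{|x-x_0|\ge r\}$, then
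\begin{equation}\label{eq:harm}
\frac r{8\pi}\int_{\partial B_r(x_0)}\big[(\partial_rh)^2-(\partial_sh)^2\big]ds=\gamma^2.
\end{equation}

\section{Blow-up Analysis}

In this section a subscript $n$ refers to a sequence of solutions and their data. The letters $\beta,N,M,\Phi_1,\nu_1$ refer to the limit data.

\begin{proposition}\label{prop:blow}
Let $u_n$ be solutions of \eqref{eq:sys}, \eqref{eq:bc} whose data converge to data with $\beta>N+1$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(I)] The functions $(1+|x|)^2\tilde v_n$ and $\tilde w_n+M_n\ln(1+|x|^2)$ are bounded in $L^\infty(\RN)$.
\item[(II)] $X_{2,n}\to0$ and $\tilde v_n\to U-\Phi_1$ locally uniformly, where $U$ solves $\Delta U+e^U(1-e^U)=4\pi\nu_1$ and tends to $0$ at infinity. Moreover, either $\beta=N+2$, or there are integers $k\ge1$, $l\ge0$ and a number $m>1$ such that
\begin{equation}\label{eq:alg}
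M=km+2l,\qquad M(M-2N-2)=km(m-2),\qquad l=0\ \mbox{ if }m>2.
\end{equation}
\end{enumerate}
If the $u_n$ are radial, then {\rm(II)} implies $\beta=N+2$. If they are invariant under the rotation by $2\pi/d$, then $d$ divides $k+l$ in \eqref{eq:alg}.
\end{proposition}

\begin{proof}
We pass to subsequences without further mention.

\medskip\noindent\emph{Step 1. Local limits.}
Call a sequence $x_n$ a \emph{center} if $|x_n|\to\infty$ and $\liminf X_{2,n}(x_n)>0$. By Proposition \ref{prop:unif} and elliptic estimates, $u_n(x_n+\cdot)$ converges in $C^1_{loc}$ to a solution without vortices.

At the origin, $\tilde w_n(0)\le C$ by Lemma \ref{lem:max}, \eqref{eq:unif} and \eqref{eq:X2}. We distinguish two cases.
\begin{enumerate}
\item[(A)] $\tilde w_n(0)$ is bounded. Then $(\tilde v_n,\tilde w_n)$ converges in $C^1_{loc}$, and the limit defines a solution with the limit vortices.
\item[(B)] $\tilde w_n(0)\to-\infty$. Then $X_{2,n}\to0$ locally uniformly, and $\tilde v_n\to U-\Phi_1$ in $C^1_{loc}$ with $U$ as in (II). By Lemma \ref{lem:v}, $U$ and $\nabla U$ decay exponentially.
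\end{enumerate}

Consider a limit at a center, or the limit in case (A). Put $N'=0$ or $N'=N$ accordingly, and let $m'=\int\rho$ and $\beta'=m'-N'$. We claim that $\beta'>1$ and that the limit is a $\beta'$-solution.

The limit inherits \eqref{eq:unif}, so $X\to(\frac12,0)$ at infinity, and $\rho\ge0$ outside a disc. For large $r$, the circular mean $\bar w$ therefore satisfies
\[
r\bar w'(r)=2N'-2\int_{B_r}\rho\ge-2\beta'.
\]
Since $e^w$ is integrable near infinity, Jensen's inequality gives $\beta'>1$. Next, the formula $\nabla\tilde w_n=-2\nabla\cN\rho_n$ passes to the limit, because the region $|x-y|>r$ contributes at most $C/r$ to it. Lemma \ref{lem:pot}(ii) then gives $X_2=O(|x|^{-2-\e})$ for some $\e>0$, and Lemma \ref{lem:pot}(iii) proves the claim.

By \eqref{eq:P1} and \eqref{eq:Pinf}, the limit at a center satisfies
\begin{equation}\label{eq:bubble}
m'>1,\qquad\int E=m'(m'-2).
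\end{equation}
Let $\rho^0$ be the limit of $\rho_n$ at the origin, and let $m_0=\int\rho^0$. Then $m_0>N+1$ in case (A). In case (B) we have $\rho^0=0$ and $\nabla\tilde w_n\to0$ locally uniformly. In both cases,
\[
\lim_{r\to\infty}\lim_{n\to\infty}P_n(0,r)=(m_0-N)^2.
\]

\medskip\noindent\emph{Step 2. Relations between the masses.}
Each center carries mass greater than $1$, and $\int|\rho_n|\le C$. We can thus choose centers $x_n^1,\dots,x_n^k$ $(k\ge0)$ with diverging mutual distances, such that no subsequence admits a further center diverging from all of them. Let $\rho^i,E^i$ be the corresponding limits, let $m_i=\int\rho^i$, and put $x_n^0=0$.

Choose $r_n\to\infty$ so slowly that the following hold:
\begin{itemize}
\item $r_n\le\ln|x_n^i-x_n^j|$ for $0\le i<j\le k$;
\item $\rho_n(x_n^i+\cdot)\mathbf 1_{B_{r_n}}\to\rho^i$ in $L^1$ for $i\ge0$;
\item $E_n(x_n^i+\cdot)\mathbf 1_{B_{r_n}}\to E^i$ in $L^1$ for $i\ge1$;
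\item $P_n(0,r_n)\to(m_0-N)^2$.
\end{itemize}
Let $D_n^i=B_{r_n}(x_n^i)$ and $A_n=\RN\setminus\bigcup_{i=0}^kD_n^i$. By the choice of the centers, $X_{2,n}\to0$ uniformly outside the discs $B_{r_n/2}(x_n^i)$. Lemma \ref{lem:v} gives $\sup_{A_n}|v_n|\to0$. Together with \eqref{eq:unif}, this shows that
\begin{equation}\label{eq:rest}
\rho_n\ge0\mbox{ on $A_n$ for large $n$},\qquad\int_{A_n}|E_n|\to0.
\end{equation}

We call a sequence $s_n\in[r_n,\infty]$ \emph{admissible with mass $\mu$} if each $D_n^i$ lies inside or outside $B_{s_n}$, and
\[
\int_{B_{s_n}}\rho_n\to\mu,\qquad P_n(0,s_n)\to(\mu-N)^2.
\]
The sequences $s_n=r_n$ and $s_n=\infty$ are admissible, with masses $m_0$ and $M$. Let $s_n\le s_n'$ be admissible with masses $\mu,\mu'$, and let $I$ be the set of indices of the centers between the two circles. By \eqref{eq:P2}, \eqref{eq:bubble} and \eqref{eq:rest},
\begin{equation}\label{eq:ann}
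(\mu'-\mu)(\mu'+\mu-2N-2)=\sum_{i\in I}m_i(m_i-2),\qquad\sum_{i\in I}m_i\le\mu'-\mu.
\end{equation}
Taking $s_n'=\infty$, we see that every admissible mass $\mu$ satisfies
\begin{equation}\label{eq:alt}
\mu=M\qquad\mbox{or}\qquad M+\mu-2N\le\max\{2,m_1,\dots,m_k\}.
\end{equation}

\medskip\noindent\emph{Step 3. Case {\rm(A)} implies {\rm(I)}.}
By \eqref{eq:ann}, $\sum_{i\ge1}m_i\le M-m_0$. Since $m_0>N+1$,
\[
M+m_0-2N>M-m_0+2\ge\max\{2,m_1,\dots,m_k\}.
\]
So $m_0=M$ by \eqref{eq:alt}. It follows that $k=0$ and, by \eqref{eq:rest}, that $\rho_n\to\rho^0$ in $L^1(\RN)$. Now \eqref{eq:rep}, \eqref{eq:X2} and Lemma \ref{lem:pot}(ii) give $X_{2,n}\le C(1+|x|)^{-2-\e}$, with $C,\e>0$ independent of $n$. Lemma \ref{lem:pot}(iii) yields the second bound in (I). The first follows from Lemma \ref{lem:v} and $\Phi_{1,n}=O(|x|^{-2})$.

\medskip\noindent\emph{Step 4. Concentration in case {\rm(B)}.}
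Here $m_0=0$, so \eqref{eq:ann} gives
\begin{equation}\label{eq:global}
M(M-2N-2)=\sum_{i=1}^km_i(m_i-2).
\end{equation}
If $k=0$, then $\beta=N+2$ and we are done. Assume that $k\ge1$. Order the centers so that $m:=m_1=\max_im_i$, and put $R_n=|x_n^1|$. For large $n$, the measure
\[
\sigma_n=\sum_{i=1}^km_i\delta_{x_n^i}+\rho_n\mathbf 1_{A_n}dx
\]
is nonnegative. Its image under $x\mapsto x/R_n$ converges vaguely to a finite measure $\sigma\ge0$ on $\RN$. Since $r_n/R_n\to0$, the functions $R_n^2\rho_n(R_n\cdot)$ have the same vague limit. We may assume that $x_n^i/R_n\to z_i\in\RN\cup\{\infty\}$. Then $|z_1|=1$ and $\sigma(\{z_1\})\ge m$.

We claim that
\begin{equation}\label{eq:atoms}
\sigma\mbox{ is a finite sum of atoms, each of mass at least }m.
\end{equation}
Let $\Lambda_n(x,y)=\ln\frac{1+|x_n^1-y|}{1+|x-y|}$. We compare the values of $\tilde w_n$ at $x$ and $x_n^1$, using \eqref{eq:rep}, Lemma \ref{lem:pot}(i), \eqref{eq:X2} and $X_{2,n}(x_n^1)\le C$. For fixed $K$ and $|x|\le KR_n$, this gives
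\[
\ln X_{2,n}(x)\le C_K+2\int\Lambda_n(x,y)\rho_n(y)dy=2\int\Lambda_n(x,y)d\sigma_n(y)+o(\ln R_n).
\]
The last step holds uniformly in $x$. Indeed, $|\Lambda_n|\le\ln R_n+C_K$, and the oscillation of $\Lambda_n(x,\cdot)$ on each $D_n^i$ is $O(\ln r_n)=o(\ln R_n)$.

Fix $z\in\RN\setminus\{z_1\}$ and $0<3\delta<|z-z_1|$. Let $Q_n=B_{2\delta R_n}(R_nz)$ and $x\in B_{\delta R_n}(R_nz)$. With constants depending on $z$ and $\delta$, we have $\Lambda_n(x,y)\le C$ for $y\notin Q_n$, and $\Lambda_n(x,x_n^1)\le C-\ln R_n$. Therefore
\begin{equation}\label{eq:height}
X_{2,n}(x)\le R_n^{-2m+o(1)}\exp\Big(2\int_{Q_n}\ln\frac{R_n}{1+|x-y|}d\sigma_n(y)\Big).
\end{equation}

Suppose that $\sigma(\{z\})<m$. Choose $\mu\in(1,m)$ and $\delta$ so that $\sigma_n(Q_n)\le\mu$ for large $n$. As in Brezis and Merle \cite{BM}, Jensen's inequality bounds the exponential in \eqref{eq:height} by
\[
1+\frac1\mu\int_{Q_n}\Big(\frac{R_n}{1+|x-y|}\Big)^{2\mu}d\sigma_n(y).
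\]
Integrating in $x$, we obtain
\[
\int_{B_{\delta R_n}(R_nz)}X_{2,n}\le R_n^{2\mu-2m+o(1)}\to0.
\]
So $\sigma$ vanishes near $z$, which proves \eqref{eq:atoms}.

If the $u_n$ are radial, then so is $\sigma$, and $\sigma$ cannot have an atom at $z_1$. Hence $k=0$ for radial solutions.

\medskip\noindent\emph{Step 5. Proof of \eqref{eq:alg}.}
Let $S$ be the set of atoms of $\sigma$, and write $\mu_\zeta=\sigma(\{\zeta\})$. If $z\notin S$ and $\delta$ is small, then $\sigma_n(Q_n)\to0$, and \eqref{eq:height} gives $X_{2,n}(x)\le R_n^{-2m+o(1)}$. By Lemma \ref{lem:v} and \eqref{eq:rep}, it follows that
\begin{gather*}
R_n^2\big(X_{2,n}+|v_n|+|\nabla v_n|\big)(R_nx)\to0,\\
R_n\nabla w_n(R_nx)\to\nabla\Big(2N\ln|x|-2\sum_{\zeta\in S}\mu_\zeta\ln|x-\zeta|\Big),
\end{gather*}
locally uniformly in $\RN\setminus(S\cup\{0\})$. Fix a small $\delta$ and a large $K$. By \eqref{eq:harm}, the sequences $\delta R_n$ and $KR_n$ are admissible, with masses $\mu_0=\sigma(\{0\})$ and $\sigma(\RN)$. Also $P_n(R_n\zeta,\delta R_n)\to\mu_\zeta^2$ for $\zeta\in S\setminus\{0\}$.

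Since $M-2N=\beta-N>1$ and $m>1$, \eqref{eq:alt} shows that an admissible mass either equals $M$ or is less than $m$. As $\sigma(\RN)\ge m$, we get $\sigma(\RN)=M$. As $\mu_0\le M-m$, we get $\mu_0<m$, and so $\mu_0=0$ by \eqref{eq:atoms}. In particular, no $z_i$ is $0$ or $\infty$.

For $\zeta\in S$, let $I_\zeta=\{i\mid z_i=\zeta\}$. We apply \eqref{eq:P1} on $B_{\delta R_n}(R_n\zeta)$ and use \eqref{eq:bubble} and \eqref{eq:rest}. This gives
\[
\mu_\zeta(\mu_\zeta-2)=\sum_{i\in I_\zeta}m_i(m_i-2),\qquad\sum_{i\in I_\zeta}m_i\le\mu_\zeta.
\]
If $I_\zeta=\emptyset$, then $\mu_\zeta=2$, and $m\le2$ by \eqref{eq:atoms}. Suppose that $I_\zeta\ne\emptyset$. If $\mu_\zeta>2$, the two relations force $m_i\ge\mu_\zeta$ for some $i\in I_\zeta$. If $\mu_\zeta\le2$, then $I_\zeta$ has only one element $i$, because all $m_i>1$, and $(m_i-1)^2=(\mu_\zeta-1)^2$. In both cases $I_\zeta=\{i\}$ and $m_i=\mu_\zeta$. Since $m_i\le m\le\mu_\zeta$, we conclude that $m_i=m$.

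Let $l$ be the number of atoms with $I_\zeta=\emptyset$. Then \eqref{eq:alg} follows from $\sigma(\RN)=M$ and \eqref{eq:global}. Finally, $S$ consists of $k+l$ nonzero points and inherits the rotational symmetries of the $u_n$. This gives the divisibility statement.
\end{proof}

\begin{corollary}\label{cor:values}
Fix $N>0$. If \eqref{eq:alg} holds and $\beta>N+2$, then $l=0$, $2\le k<N+1$ and $\beta=\beta_k$. There are only finitely many $\beta\in(N+1,N+2)$ for which \eqref{eq:alg} can hold.
\end{corollary}
\begin{proof}
If $\beta>N+2$, then $m>2$ and $l=0$. Hence $M=km$ and $m=M-2N=\beta-N$. It follows that $(k-1)m=2N$, which gives the first assertion.

If $\beta<N+2$, then $k+2l<2N+2$, so only finitely many pairs $(k,l)$ occur. For each of them,
\[
kM(M-2N-2)=(M-2l)(M-2l-2k).
\]
Since $N>0$, this is a nontrivial polynomial equation for $M$.
\end{proof}

\section{Existence of Solutions}

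\subsection{Function spaces}
Let $\cX_1$ be the space of continuous $\phi$ with $(1+|x|)\phi\to0$ at infinity, normed by $\sup(1+|x|)|\phi|$. Let $\cX_2$ be the space of continuous functions with a finite limit at infinity, with the supremum norm. Put $\cX=\cX_1\times\cX_2$. Given data and $(\phi,\psi)\in\cX$, we define $u_1,u_2$, and hence $F_1,F_2,\rho$, by
\[
v=\Phi_1+\phi,\qquad w=\Phi-M\ln(1+|x|^2)+\psi.
\]
We set
\begin{align*}
H&=\phi+2F_1-aF_2-\int\frac{4\,d\nu_1(y)}{(1+|x-y|^2)^2},\\
\cG\rho&=2\cN\rho(0)-2\cN\rho+\ln(1+|x|^2)\int\rho,\\
\Gamma(\phi,\psi)&=\Big((1-\Delta)^{-1}H,\ \ \psi(0)+\int\rho-M+\cG\rho\Big).
\end{align*}

\begin{lemma}\label{lem:Gamma}
The map $\Gamma$ is continuous and compact, jointly in $(\phi,\psi)\in\cX$ and in data from a compact set. Its fixed points correspond exactly to the $\beta$-solutions of \eqref{eq:sys}.
\end{lemma}
\begin{proof}
Let $(\phi,\psi)$ range over a bounded set. By \eqref{eq:X2formula}, $X_2+|\rho|\le C(1+|x|)^{-2\beta}$. For $|x|\ge L$ we have
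\[
\phi+2F_1-aF_2=-\Phi_1+O(v^2+X_2),
\]
so $|H|\le C(1+|x|)^{-2}$ in $\RN$. The kernel of $(1-\Delta)^{-1}$ decays exponentially. Hence $(1-\Delta)^{-1}H$ is $O((1+|x|)^{-2})$ and has bounded gradient. By Lemma \ref{lem:pot}, $\cG\rho$ is bounded, has bounded gradient, and approaches its limit at infinity uniformly. The Arzel\`a-Ascoli theorem gives compactness.

When the data and $(\phi,\psi)$ converge, $H$ and $\rho$ converge almost everywhere. By dominated convergence, the images under $\Gamma$ converge pointwise. By compactness, they converge in $\cX$.

At a fixed point, evaluation of the second component at $0$ gives $\int\rho=M$. Applying $1-\Delta$ and $\Delta$ to the two components then gives \eqref{eq:vw}. The converse follows from \eqref{eq:rep}, \eqref{eq:flux} and Lemmas \ref{lem:v} and \ref{lem:pot}.
\end{proof}

The group $SO(2)$ acts continuously on $\cX$ by linear isometries. Let $G$ be a closed subgroup that preserves $\nu_1$ and $\nu_2$. Then $\Gamma$ commutes with $G$, and so it preserves the subspace $\cX^G$ of invariant pairs. If the fixed points in $\cX^G$ form a bounded set, we denote by $\deg_G$ the Leray-Schauder degree of $I-\Gamma$ on a large ball of $\cX^G$. Note that alternative (I) of Proposition \ref{prop:blow} implies boundedness in $\cX$.

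\subsection{The case of coincident vortex points}

\begin{proposition}\label{prop:radial}
Let $p_j=q_j=0$ for all $j$. Then $\deg_{SO(2)}=-1$ if $\beta>N+2$, and $\deg_{SO(2)}=0$ if $N+1<\beta<N+2$.
\end{proposition}
\begin{proof}
Replace $(a,b,\tau)$ by $(ta,tb,t\tau)$, $0\le t\le1$, and vary $\beta$ so that $\beta-N$ stays constant. By Proposition \ref{prop:blow}, the radial fixed points remain bounded. We may therefore assume that $a=b=\tau=0$ and $M=\beta$. Then $\Gamma$ is the product of a map $\Gamma_1$ on $\cX_1$ and a map $\Gamma_2$ on $\cX_2$.

A fixed point of $\Gamma_1$ solves $\Delta\phi=e^\phi(e^\phi-1)$ and tends to $0$, so it vanishes by the maximum principle. Since $\|\Gamma_1(\phi)\|=O(\|\phi\|^2)$, its index is $1$.

For $\Gamma_2$, write $\rho[w]=\frac1{2\pi}e^w(1-2e^w)$. For $s<-\ln2$, let $w_s$ be the radial solution of $\Delta w+4\pi\rho[w]=0$ with $w_s(0)=s$. We need some classical properties of $m(s)=\int\rho[w_s]$ (see \cite{CFL,SY}), and we include the short proof. The function $w_s$ is decreasing. With $m_r=\int_{B_r}\rho[w_s]=-rw_s'(r)/2$, identity \eqref{eq:P1} reads
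\[
m_r^2+r^2(e^{w_s}-e^{2w_s})(r)=2m_r+\frac1\pi\int_{B_r}e^{2w_s}.
\]
Since $e^{2w_s}\le\frac{2\pi e^s}{1-2e^s}\rho[w_s]$, we get $m(s)\le2+\frac{2e^s}{1-2e^s}$. Thus $e^{w_s}$ is integrable and decreasing, so $r^2e^{w_s(r)}\to0$, and
\[
m(s)(m(s)-2)=\frac1\pi\int e^{2w_s}.
\]
Hence $m(s)>2$, and $m(s)\to2$ as $s\to-\infty$. As $s\to-\ln2$, we have $w_s\to-\ln2$ locally uniformly, so $m(s)\to\infty$. Finally, $rw_s'(r)$ decreases to $-2m(s)<-4$. Thus $e^{w_s}\le C(1+r)^{-4}$ locally uniformly in $s$, and $m$ is continuous.

By Lemma \ref{lem:max}, the radial fixed points of $\Gamma_2$ are the functions $w_s+M\ln(1+r^2)$ with $s<-\ln2$ and $m(s)=M$. If $M<2$ there are none, and the degree is $0$.

Let $M>2$. Choose $s_-<s_+<-\ln2$ so that $m<M$ on $(-\infty,s_-]$ and $m>M$ on $[s_+,-\ln2)$. Write radial functions as $\psi=s+\psi_0$ with $\psi_0(0)=0$. We work on the set $\{s_-<s<s_+,\ \|\psi_0\|_\infty<A\}$, with $A$ large. In the definition of $\Gamma_2$, replace $\rho[w]$ by
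\[
\rho_\theta=\theta\rho[w]+(1-\theta)\rho[w_s],\qquad0\le\theta\le1.
\]
At a fixed point we have $\int\rho_\theta=M$, $\Delta w+4\pi\rho_\theta=0$ and $w(0)=s$. Uniqueness for the radial initial value problem gives $w=w_s$. So the fixed points do not depend on $\theta$. For $\theta=0$, the map $I-\Gamma_2$ becomes
\[
(s,\psi_0)\mapsto\big(M-m(s),\ \psi_0-\cG\rho[w_s]\big).
\]
For large $A$ it is admissibly homotopic to $(M-m(s),\psi_0)$, which has degree $-1$. The product formula completes the proof.
\end{proof}

\subsection{The general case}
We use the following theorem on equivariant maps; see \cite{W,IMV}. \emph{Let $SO(2)$ act continuously by linear isometries on a Banach space, and let $B$ be an open ball centered at $0$. Let $\Gamma$ be a compact equivariant map on $\overline B$ with no fixed point on $\partial B$. Then $\deg(I-\Gamma,B,0)$ equals the degree of the restriction of $I-\Gamma$ to the invariant elements of $B$.}

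\begin{proof}[Proof of Theorem \ref{T1}]
Take $\kappa=b/a$ and $\tau=1$. If $N=0$, there are no vortices and Proposition \ref{prop:radial} applies. Let $N>0$, and let $G$ be generated by the rotation by $2\pi/d$, where $d=1$ if no symmetry is assumed. Let $\beta>N+2$ differ from all $\beta_k$ with $2\le k<N+1$ and $k$ divisible by $d$.

Move the vortex points to $tp_j,tq_j$, $0\le t\le1$. By Proposition \ref{prop:blow} and Corollary \ref{cor:values}, the fixed points in $\cX^G$ are bounded uniformly in $t$. So $\deg_G$ does not depend on $t$. At $t=0$, the map $\Gamma$ is $SO(2)$-equivariant on $\cX^G$. The theorem above and Proposition \ref{prop:radial} give
\[
\deg_G=\deg_{SO(2)}=-1.
\]
Hence $\Gamma$ has a fixed point at $t=1$, and this is a $\beta$-solution of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Corollary \ref{cor:values}, there is $\eta\in(0,1)$ such that \eqref{eq:alg} cannot hold when $0<|\beta-N-2|<\eta$. The preceding argument, with $G$ trivial, shows that the degree is $0$ for $\beta\in(N+2-\eta,N+2)$ and $-1$ for $\beta\in(N+2,N+2+\eta)$. By homotopy invariance, the fixed points with $|\beta-N-2|\le\e$ form an unbounded set for every $\e\in(0,\eta)$. So there are fixed points with norms tending to infinity and with $\beta\to N+2$. No subsequence satisfies (I) in Proposition \ref{prop:blow}. Therefore some subsequence satisfies (II), which is the assertion.
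\end{proof}

\noindent{\bf Remark.}
We have not been able to remove the values $\beta_k$ from Theorem \ref{T1} for a general configuration. The corresponding values were also left open for the Abelian equation in \cite{CKL1}; see \cite{KLL}. Section 3 shows the only way in which existence could fail there. As $\beta\to\beta_k$, the solutions would have to split into $k$ vortex-free mixed type solutions, each with decay rate $2N/(k-1)$, which move apart to infinity. We also make no claim of non-existence for $\beta\le N+2$.

\end{document}
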